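\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\Proof{\medskip\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\medskip}
\def\mc{\mathcal{C}}
\def\mv{\mathcal{V}}
\def\mm{\mathcal{M}}
\def\ms{\mathcal{S}}
\def\mo{\mathcal{O}}
\def\fz{\mathfrak{z}}
\def\L{\Lambda}
\def\Q{\mathbb{Q}}
\def\Alg{\mathrm{Alg}}
\def\Map{\mathrm{Map}}
\def\Aug{\mathrm{Aug}}
\def\RHom{\mathrm{RHom}}
\def\Sym{\mathrm{Sym}}
\def\gr{\mathrm{gr}}

\title[Rigidity of higher Hochschild complexes]{On the rigidity of higher
Hochschild complexes in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Kontsevich \cite{kon}, generalizing a conjecture of Deligne, predicted that
the Hochschild complex of an algebra over the little $k$-cube operad $\mc_k$
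is a $\mc_{k+1}$-algebra. This was proved over any field by Hu, Kriz and
Voronov \cite{hkv}, and in great generality by Lurie \cite{ha}. In
deformation theory one also needs to know \emph{which} $\mc_{k+1}$-algebra
it is. For a polynomial ring in characteristic $0$ and $k=1$, Tamarkin
\cite{tam} showed that there is only one $\mc_2$-algebra whose cohomology is
the Gerstenhaber algebra of polyvector fields, and he deduced Kontsevich's
formality theorem. His argument begins by replacing the chains on $\mc_2$ by
their homology, which cannot be done in general (cf. \cite{sal}).

In this paper we solve the corresponding classification problem for every
$k\geq 1$ and every smooth algebra over a noetherian ring. It turns out that
the Hochschild complex is more rigid in positive characteristic than in
characteristic $0$.

\vspace{3mm}
We must first say what is to be classified. Throughout, \emph{$K$ is a
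commutative noetherian ring, $A$ is a smooth commutative $K$-algebra, and
$k\geq1$}. Let $Z$ be a $\mc_{k+1}$-algebra over $K$ with $H^i(Z)=0$ for
$i<0$ and $H^0(Z)=A$. Truncation gives a map of $\mc_{k+1}$-algebras
$A\to Z$. We call $Z$ a \emph{form over $A$} if $A$ is its own derived
centralizer in $Z$, which means that
$$\RHom_{(\mc_{k+1},A)}(A,Z)$$
is concentrated in degree $0$. Equivalences of forms are required to induce
the identity of $A$. The Hochschild complex $\RHom_{(\mc_k,A)}(A,A)$, with
the structure constructed in \cite{ha}, is a form. If $k=1$ or
$K\supset\Q$, so is any $\mc_{k+1}$-algebra whose cohomology, with its
product and bracket, is the algebra of $k$-shifted polyvector fields
(Proposition \ref{pcoh}).

Let $\Gamma_m$ be the completion of $A^{\otimes(m+1)}$ along the kernel of
the multiplication map to $A$, and put
$$U^m=\ker(\Gamma_m^\times\to A^\times).$$
These groups form a cosimplicial abelian group. Its cohomology is the
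multiplicative analogue of Grothendieck's infinitesimal cohomology
\cite{gro}. Our main result is the following.

\begin{theorem}\label{t1}
There is a bijection between equivalence classes of forms over $A$ and
elements of $H^{k+2}(U^\bullet)$. It sends the Hochschild complex to $0$.
\end{theorem}

\begin{theorem}\label{t2}
{\rm(a)} If $K$ is a perfect field of characteristic $p>0$, then for every
$k\geq 1$ the Hochschild complex is the only form over $A$.

{\rm(b)} If $K\supset\Q$, then the forms over $A$ are classified by
$H^{k+2}_{dR}(A/K)$.
\end{theorem}

\begin{corollary}\label{c1}
Let $A$ be smooth over a perfect field of characteristic $p>0$. A
$\mc_2$-algebra whose cohomology is isomorphic, as a Gerstenhaber algebra,
to the polyvector fields $\bigwedge_A\mathrm{Der}(A)$ is equivalent to the
Hochschild complex of $A$.
\end{corollary}

In particular, all solutions of Deligne's conjecture agree on such an
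algebra, as long as they induce the usual product and bracket. The
corollary holds for every prime and every smooth affine variety. Its
analogue over $\Q$ is false for $SL_2$ and for $\mathbb{G}_m^3$, by part (b).

\vspace{3mm}
The closest earlier results are in characteristic $0$. For $k=1$ and affine
space, Theorem \ref{t2}(b) is Tamarkin's theorem; de Rham cohomology already
appears in the account of it in \cite{kon}. Dolgushev, Tamarkin and Tsygan
\cite{dtt} proved formality of the Hochschild complex of any regular
algebra, and the deformation complex of polyvector fields is studied in
\cite{drw}. For $k\geq2$, formality is due to To\"en \cite{toen} and to
Calaque and Willwacher \cite{cw}. The forms in part (b) correspond to twisted
shifted cotangent bundles (see \cite{saf}), and Theorem \ref{t1} is modelled
on the classification of rings of twisted differential operators \cite{bb},
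which plays the role of the case $k=0$. What is new here is the
classification over an arbitrary noetherian base, and with it
Theorem \ref{t2}(a). We do not treat singular algebras or non-affine
schemes, and we make no claim of formality in characteristic $p$.

\vspace{3mm}
As in \cite{hkv}, we view a $\mc_{k+1}$-structure as a $\mc_k$-structure
together with an associative multiplication commuting with it. We show that
all forms have the same underlying $\mc_k$-algebra over $A\otimes A$, and
that the space of $m$-ary operations on this algebra is an
Eilenberg--MacLane space $K(U^m,k)$. The remaining multiplication is then
governed by Stasheff's associahedra. Neither formality of $\mc_k$ nor any
knowledge of its Dyer--Lashof operations is used.

\vspace{3mm}
The paper is organized as follows. In Section \ref{s2} we introduce
polarized algebras and reduce Theorem \ref{t1} to Theorem \ref{t3}, which
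describes the spaces of operations. The next two sections study the space of
augmentations of a polarized algebra. Section \ref{s3} shows that it is
highly connected, and Section \ref{s4} computes its remaining homotopy
groups. Theorem \ref{t3} is proved in Section \ref{s5}, and
Theorem \ref{t2} in Section \ref{s6}.

\section{Polarized algebras over a commutative base}\label{s2}

We work in the $\infty$-categorical setting of \cite{ha}. Tensor products
are derived and gradings are cohomological. A complex is
\emph{$j$-connective} if its cohomology lies in degrees $\leq -j$. For a
commutative ring $\L$, let $\Alg_j(\L)$ be the $\infty$-category of
$\mc_j$-algebras in complexes of $\L$-modules. We shall use the following
known results.

\vspace{2mm}
\noindent{\bf (A) Additivity} (\cite{dunn}, \cite[\S5.1.2]{ha}).
$\Alg_{j+1}(\L)$ is the $\infty$-category of associative algebras in
$\Alg_j(\L)$.

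\vspace{2mm}
\noindent{\bf (B) Modules} (\cite{fr}, \cite{gtz}). Let $A$ be a commutative
$\L$-algebra. Then $(\mc_j,A)$-modules over $\L$ are modules over
$$N_j(A/\L)=S^{j-1}\otimes_\L A,$$
the tensor of $A$ with a sphere in commutative $\L$-algebras. (For $j=0$
this is $\L$.) The identification is compatible with base change and with
tensor products.

\vspace{2mm}
\noindent{\bf (C) Centralizers and centers} (\cite[\S5.3.1]{ha}). A map
$f:W\to W'$ in $\Alg_j(\L)$ has a centralizer $\fz(f)$, defined by
$$\Map(C,\fz(f))=\Map_{W/}(C\otimes_\L W,W').$$
Its underlying complex is $\RHom_{(\mc_j,W)}(W,W')$. The $\mc_j$-algebra $A$
has a center $Z_j(A/\L)\in\Alg_{j+1}(\L)$, for which $\Map(W,Z_j(A/\L))$ is
the space of left $W$-module structures on the object $A\in\Alg_j(\L)$. Its
underlying complex is $\RHom_{N_j(A/\L)}(A,A)$. The action of $A$ on itself
gives a map $A\to Z_j(A/\L)$.

\vspace{2mm}
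By the Hochschild complex we mean $Z_k(A/K)$. For $k=1$, see \cite{farr} for
a comparison with the classical operations. Everything below depends on the
following observation.

\begin{lemma}\label{lbase}
Let $\L\to\L'\to A$ be maps of commutative rings, and let
$W\in\Alg_{j+1}(\L')_{A/}$. There is an equivalence, natural in $W$,
$$\Map_{\Alg_{j+1}(\L')_{A/}}(W,Z_j(A/\L'))\simeq
\Map_{\Alg_{j+1}(\L)_{A/}}(W,Z_j(A/\L)).$$
Consequently, the centralizer of $A\to Z_j(A/\L)$ is $A$.
\end{lemma}

\Proof
By (C), the left side is the fiber, over the regular module $A$, of the
restriction map from $W$-modules to $A$-modules in $\Alg_j(\L')$. The right
side is the same fiber formed in $\Alg_j(\L)$. Now $\Alg_j(\L')$ is the
$\infty$-category of $\L'$-modules in $\Alg_j(\L)$, and $W$ and $A$ are
$\L'$-algebras. Hence the two notions of $W$-module agree, and so do the two
notions of $A$-module.

For the second statement take $\L'=A$ and $W=C\otimes_\L A$. The center of
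the unit object is the unit object, so $Z_j(A/A)=A$. Therefore
$$\Map_{A/}(C\otimes_\L A,Z_j(A/\L))\simeq
\Map_{\Alg_{j+1}(A)}(C\otimes_\L A,A)\simeq\Map_{\Alg_{j+1}(\L)}(C,A).$$
\qed

In particular, the Hochschild complex is a form.

\vspace{3mm}
\noindent{\bf Definition:}
A \emph{thickening} of $A$ is a smooth commutative $A$-algebra $\L$ with an
augmentation $\L\to A$. We write $I$ for the augmentation ideal,
$\widehat\L$ for the $I$-adic completion, $P=I/I^2$, and $N=N_k(A/\L)$. An
object $W\in\Alg_k(\L)_{A/}$ is \emph{polarized} if $H^i(W)=0$ for $i<0$,
the map $A\to H^0(W)$ is an isomorphism, and $\RHom_N(A,W)$ is concentrated
in degree $0$.

\vspace{3mm}
By Lemma \ref{lbase}, $Z_{k-1}(A/\L)$ is polarized. Our main thickenings are
$$\L_m=A^{\otimes(m+1)},\qquad m\geq 1,$$
regarded as $A$-algebras through either the first or the last factor. We
number the factors $0,\dots,m$, and write $A^e=\L_1$.

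The algebra $N$ is the $k$-fold bar construction $B^k\L$ over $A$. It is
connective with $H^0(N)=A$. Thus if an $N$-module $Q$ has a lowest non-zero
cohomology group, the same group occurs in $\RHom_N(A,Q)$. This gives a
version of Nakayama's lemma:
\begin{equation}\label{enak}
\parbox{4.1in}{A map of cohomologically bounded below $N$-modules is an
equivalence if it becomes one after applying $\RHom_N(A,-)$.}
\end{equation}

Let $\mv_j$ be the smallest class of complexes of $A$-modules which contains
$Q[-i]$ for all projective $Q$ and all $i\geq j$, and is closed under
extensions, direct sums, and colimits of sequences whose first term and
successive cofibers belong to the class. Induction on these operations shows
that
\begin{equation}\label{ev}
\mv_i\otimes_A\mv_j\subset\mv_{i+j},\qquad
\RHom_A(V,A)\text{ is $j$-connective for }V\in\mv_j.
\end{equation}
We write $V^\vee=\RHom_A(V,A)$, and let $\omega=N^\vee$ be the coinduced
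$N$-module.

\begin{lemma}\label{lcoind}
An object $W\in\Alg_k(\L)_{A/}$ is polarized if and only if $W\simeq\omega$
as an $N$-module under $A$. In that case the cofiber $W/A$ belongs to
$\mv_k$.
\end{lemma}

\Proof
The condition is sufficient because $\RHom_N(A,\omega)=A$.

For the converse, represent $N$ by the simplicial ring obtained from the
simplicial sphere $\Delta^k/\partial\Delta^k$. Let $F^i$ be the powers of
its augmentation ideal. In each simplicial degree this ring is a thickening
of $A$. Hence $F^i/F^{i+1}$ is the derived symmetric power
$L\Sym^i_A(P[k])$, which is perfect, and is $k$-connective for $i\geq1$. By
Quillen's connectivity theorem \cite{q}, $F^i$ is $i$-connective.

If $W$ is polarized, it follows that
$$W=\mathrm{colim}_i\,\RHom_N(N/F^i,W).$$
The successive cofibers are
$\RHom_N(F^i/F^{i+1},W)=(F^i/F^{i+1})^\vee$, so $W/A\in\mv_k$. By
\eqref{ev} there is an $A$-linear retraction $W\to A$. Its adjoint
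$W\to\omega$ is a map of $N$-modules under $A$, and it is an equivalence by
\eqref{enak}.
\qed

We now relate this to forms. Let $\mm$ be the $\infty$-category of
$A$-bimodules in $\Alg_k(K)$ equipped with a bimodule map from $A$. Thus
$$\mm=\Alg_k(A^e)_{A/}.$$
It is monoidal under $\otimes_A$, and its unit $A$ is an initial object. By
(A) and \cite[Corollary 3.4.1.7]{ha}, associative algebras in $\mm$ are the
same as $\mc_{k+1}$-algebras over $K$ under $A$.

The decomposition of $S^k$ into a cylinder and two discs gives
\begin{equation}\label{eexc}
N_k(A/A^e)=S^k\otimes_KA=N_{k+1}(A/K).
\end{equation}
For a $\mc_{k+1}$-algebra under $A$, this identifies the two module
structures provided by (B). Indeed, the cylinder acts through the map from
$A$, and the two discs act through the left and right $A$-module structures.
Therefore \emph{a form over $A$ is the same as an associative algebra in
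$\mm$ whose underlying object is polarized}.

\begin{proposition}\label{pcoh}
Suppose that $k=1$ or $K\supset\Q$. Let $Z$ be a $\mc_{k+1}$-algebra whose
cohomology, with its product and bracket, is the algebra of polyvector
fields on $A$ with $\mathrm{Der}_K(A)$ placed in degree $k$. Then $Z$ is a
form over $A$.
\end{proposition}

\Proof
Under these hypotheses the homology of $N=S^k\otimes_KA$ is the exterior
($k$ odd) or symmetric ($k$ even) algebra on $\Omega^1_{A/K}$. The class
$da$ is obtained by moving $a\in A$ over $S^k$. It therefore acts on
$H^*(Z)$ as the bracket with $a$, which up to sign is contraction with $da$.

The cohomology of $Z$ is projective over $A$, so there is an $A$-linear
retraction $Z\to A$. On cohomology, the adjoint map $Z\to\omega$ is given by
the usual perfect pairing between polyvector fields and differential forms.
Hence it is an equivalence, and Lemma \ref{lcoind} applies.
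\qed

Thus Corollary \ref{c1} follows from Theorem \ref{t2}(a). We next state the
result to which Theorem \ref{t1} will be reduced. Put
$$Y=Z_{k-1}(A/A^e)\in\mm,\qquad Y_m=Y\otimes_A\dots\otimes_AY
\quad(m\text{ factors}),\qquad E(m)=\Map_\mm(Y_m,Y).$$
Let $d^i:\L_m\to\L_{m+1}$ be the coface which omits the $i$-th factor.

\begin{theorem}\label{t3}
{\rm(a)} Every polarized object of $\mm$ is equivalent to $Y$.

{\rm(b)} For $m\geq1$, the space $E(m)$ is an Eilenberg--MacLane space
$K(U^m,k)$.

{\rm(c)} Let $\mu\in E(2)$. The $m+2$ maps $E(m)\to E(m+1)$ sending $f$ to
$$\mu\circ(1\otimes f),\qquad
f\circ(1^{\otimes(i-1)}\otimes\mu\otimes1^{\otimes(m-i)})\ \ (1\leq i\leq m),
\qquad\mu\circ(f\otimes1)$$
induce on $\pi_k$ the cofaces $d^0$, $d^i$ and $d^{m+1}$ of $U^\bullet$,
respectively.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{t1}, assuming Theorem \ref{t3}:}
By (a), we must classify associative algebra structures on $Y\in\mm$ up to
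automorphisms of $Y$. The space $E(1)$ is connected, so these automorphisms
act trivially on the set of homotopy classes of structures.

We may also ignore units. Since $E(1)$ is connected, the unique map $A\to Y$
is a homotopy unit for any multiplication. By \cite[\S5.4.3]{ha}, a
non-unital algebra with a homotopy unit is unital in an essentially unique
way.

Let $\ms_m$ be the space of non-unital $A_m$-structures on $Y$
(\cite{st}, \cite[\S4.1.6]{ha}). We must compute $\pi_0$ of $\lim\ms_m$,
with base point given by the Hochschild complex. This is the usual
obstruction theory, as in \cite{rob}. The space $\ms_1$ is a point. Let
$\mathcal{K}_m$ be the associahedron, a disc of dimension $m-2$. A fiber of
$\ms_m\to\ms_{m-1}$ is the space of extensions of a given map
$\partial\mathcal{K}_m\to E(m)$ over $\mathcal{K}_m$. By (b), such a fiber
is
\begin{itemize}
\item a $K(U^m,k+2-m)$, if $m\leq k+1$;
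\item a $U^{k+2}$-torsor, if $m=k+2$;
\item empty or contractible, according to an obstruction in $U^{k+3}$, if
$m=k+3$;
\item contractible, if $m>k+3$.
\end{itemize}

The cell $\mathcal{K}_m$ enters $\partial\mathcal{K}_{m+1}$ through the
$m+2$ compositions with the binary operation listed in (c), and these occur
with alternating orientations. So by (c), an alteration of the $m$-th cell
by $u\in\pi_kE(m)=U^m$ alters the boundary of the next cell by the
coboundary $\delta u$, up to an overall sign.

Now $\ms_{k+1}$ is connected, and its fundamental group is generated by
$U^{k+1}$. This group acts on the fiber $U^{k+2}$ through $\delta$, so
$$\pi_0\ms_{k+2}=U^{k+2}/\delta U^{k+1}.$$
The base point extends to $\ms_{k+3}$. Hence the obstruction to extending
the class of $u\in U^{k+2}$ is $(\delta u)^{\pm1}$. When it vanishes, all
further extensions exist and are unique. Thus
$\pi_0\lim\ms_m=H^{k+2}(U^\bullet)$.
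\qed

\section{Augmentations}\label{s3}

For $W\in\Alg_k(A)$, write $\Aug(W)=\Map_{\Alg_k(A)}(W,A)$. If $\L$ is a
thickening, the action of $Z_{k-1}(A/\L)$ on $A$ is in particular
$A$-linear, so it defines an augmentation $\epsilon$ of $Z_{k-1}(A/\L)$.
Apply Lemma \ref{lbase} to the maps $A\to\L\to A$. It shows that for every
$W\in\Alg_k(\L)_{A/}$, composition with $\epsilon$ is an equivalence
\begin{equation}\label{eaug}
\Map_{\Alg_k(\L)_{A/}}(W,Z_{k-1}(A/\L))\xrightarrow{\ \simeq\ }\Aug(W).
\end{equation}
Our problem is therefore to understand spaces of augmentations. We need one
more known result, which also holds for graded algebras.

\vspace{2mm}
\noindent{\bf (D) Derivations} (\cite{bm}, \cite{fr}). Let $W\in\Alg_k(A)$
be augmented, and let $\overline{B^k}W$ be its reduced $k$-fold bar
construction. For an $A$-module $M$, on which $W$ acts through the
augmentation, the complex of derivations from $W$ to $M$ is
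$\RHom_A(\overline{B^k}W[-k],M)$.

\begin{proposition}\label{pconn}
Let $W\in\Alg_k(A)$, and suppose $W/A\in\mv_k$. Then $\Aug(W)$ is non-empty
and $(k-1)$-connected.
\end{proposition}

\Proof
Filter $W$ by $W_0=A$ and $W_r=W$ for $r\geq1$. This filtration is
multiplicative. Its Rees algebra $\widetilde W$ is a graded $\mc_k$-algebra
over $A[\tau]$, where $\tau$ has weight $1$. The quotient
$\widetilde W/\tau=\gr\,W$ consists of $A$ in weight $0$ and $W/A$ in weight
$1$. Taking mapping spaces of graded $A[\tau]$-algebras, we have
$$\Aug(W)=\Map(\widetilde W,A[\tau])
=\lim_r\Map(\widetilde W,A[\tau]/\tau^r).$$

The term with $r=1$ is the space of graded augmentations of $\gr\,W$, which
is contractible. The map $A[\tau]/\tau^{r+1}\to A[\tau]/\tau^r$ is a
square-zero extension by a copy of $A$ in weight $r$. By (D), lifts along it
are governed by the complex $Q_r^\vee$, where $Q_r$ is the weight $r$ part
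of $\overline{B^k}(\gr\,W)[-k]$. That is, the obstruction to lifting lies in
$H^1(Q_r^\vee)$, and a non-empty space of lifts is equivalent to
$\Omega^\infty Q_r^\vee$.

Suppose that an augmented algebra has augmentation ideal $J\in\mv_j$, with
$j\geq1$. Its reduced bar construction is filtered with quotients
$$J^{\otimes s}[s]\in\mv_{s(j-1)}\subset\mv_{j-1},\qquad s\geq1.$$
Applying this $k$ times, in each weight, gives $Q_r\in\mv_k$. By
\eqref{ev}, $Q_r^\vee$ is $k$-connective. So all the obstructions vanish,
and all the maps in the tower have $(k-1)$-connected fibers. The same is
then true of the map from the limit to the first term.
\qed

\begin{corollary}\label{cuniq}
Every polarized $W\in\Alg_k(\L)_{A/}$ is equivalent to $Z_{k-1}(A/\L)$.
\end{corollary}

\Proof
By Lemma \ref{lcoind}, Proposition \ref{pconn} and \eqref{eaug}, there is a
map $W\to Z_{k-1}(A/\L)$ under $A$. It is a map of $N$-modules, and it is an
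equivalence by \eqref{enak}.
\qed

\section{Koszul duals of polarized algebras}\label{s4}

For an augmented $W\in\Alg_k(A)$, the centralizer $D(W)$ of the augmentation
is called the Koszul dual of $W$. Maps $C\to D(W)$ correspond to
augmentations of $C\otimes_AW$ which extend that of $W$. We shall use two
further results.

\vspace{2mm}
\noindent{\bf (E) Koszul duality} (\cite[\S\S5.2.3, 5.2.5]{ha},
\cite[Appendix A]{bur}). The complex underlying $D(W)$ is $(B^kW)^\vee$.
Suppose that $R$ is graded in non-negative weights, that $R_0=A$, and that
each $R_w$ is perfect. Then the map from $R$ to its graded double Koszul
dual is an equivalence. (After dualizing, this is the bar--cobar equivalence
for connected graded algebras, applied $k$ times.)

\vspace{2mm}
\noindent{\bf (F) Units} (\cite[\S5.3.2]{ha}). For a map $f:W\to W'$ of
$\mc_k$-algebras there is a fiber sequence
$$\Omega^k_f\Map(W,W')\to\fz(f)^\times\to W'^\times,$$
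where $(-)^\times$ denotes the space of units. It is natural for composition
on either side, and for restriction of scalars.

\vspace{2mm}
Now let $\L$ be a thickening, and let $W$ be a $\mc_k$-algebra over $\L$
with an $A$-linear augmentation. The composite
\begin{equation}\label{epair}
\L\otimes_AW\to W\to A
\end{equation}
defines a map $\L\to D(W)$. This map is natural for $\L$-linear maps of
augmented algebras.

\begin{proposition}\label{pdual}
If $W\in\Alg_k(\L)_{A/}$ is polarized, then for any augmentation of $W$ the
map $\L\to D(W)$ identifies $D(W)$ with the discrete ring $\widehat\L$.
Consequently $\Aug(W)$ is an Eilenberg--MacLane space $K(\pi,k)$, with
$$\pi=\ker(\widehat\L^\times\to A^\times).$$
\end{proposition}

\Proof
By Corollary \ref{cuniq} we may take $W=Z_{k-1}(A/\L)$. Since $\Aug(W)$ is
connected, we may also take the augmentation to be $\epsilon$.

We first show that the other adjoint $W\to D(\L)$ of \eqref{epair} is an
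equivalence. Let $C\in\Alg_k(A)$. An $A$-linear map $C\to W$ is a
$\L$-linear map $\L\otimes_AC\to W$. By (C), this is an action of
$\L\otimes_AC$ on $A$ which extends the action of $\L$. An $A$-linear action
on the unit object $A$ is an augmentation. So these data are the same as a
map $C\to D(\L)$, as required.

Choose an $A$-linear section of $I\to P$. It gives a map of thickenings
$R=\Sym_A(P)\to\L$, which is an isomorphism on completions and an
equivalence on bar constructions. Thus $W\simeq D(R)$. The weight $w$ part
of $B^kR$ is perfect and $w$-connective, so the product of the duals of
these parts equals their sum. In other words, $W$ is the algebra underlying
the graded Koszul dual of $R$. Hence $B^kW$ is a direct sum of weight
components, and (E) gives an equivalence of $R$-modules
$$D(W)=(B^kW)^\vee\simeq\prod_w R_w=\widehat R.$$

Thus $D(W)$ is a discrete, complete $R$-algebra in which $R$ is dense, and
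so it is $\widehat R$ as a ring. The map $\L\to D(W)$ extends the map from
$R$ and respects augmentations. It therefore induces an isomorphism
$\widehat\L\cong D(W)$.

Finally, (F) shows that $\Omega^k\Aug(W)$ is the discrete group $\pi$. By
Proposition \ref{pconn}, $\Aug(W)$ has no homotopy in degrees below $k$.
\qed

\section{Proof of Theorem \ref{t3}}\label{s5}

Part (a) is Corollary \ref{cuniq} for $\L=A^e$.

\vspace{3mm}
For (b), note that $Y_m$ is naturally an algebra over $\L_m$ under $A$. The
factors of $\L_m$ act at the two ends of $Y\otimes_A\dots\otimes_AY$ and at
the $m-1$ tensor signs. More precisely,
$$Y_m=\L_m\otimes_{(A^e)^{\otimes m}}Y^{\otimes_Km},$$
and the same operation applied to $A$ gives $A$.

We claim that $Y_m$ is polarized over $\L_m$. Put $N=N_k(A/A^e)$. By (B) and
Lemma \ref{lcoind}, we have $N_k(A/\L_m)=N^{\otimes_Am}$, and $Y_m$ is the
module $(N^\vee)^{\otimes_Am}$ over this algebra. In the notation of the
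proof of Lemma \ref{lcoind}, $N^\vee$ is the colimit of the duals of the
perfect complexes $N/F^i$, and $F^i$ is $i$-connective. It follows that
$$(N^\vee)^{\otimes_Am}\simeq(N^{\otimes_Am})^\vee.$$
Lemma \ref{lcoind} now proves the claim.

The ring $A^e$ is a thickening in two ways, through its left and its right
factor. Let $\epsilon_l$ and $\epsilon_r$ be the corresponding augmentations
of $Y$. They are linear for the left and the right action of $A$,
respectively. By \eqref{eaug}, composition with either one is an equivalence
\begin{equation}\label{eE}
E(m)\simeq\Aug(Y_m),
\end{equation}
where $A$ acts on $Y_m$ through factor $0$ or factor $m$ of $\L_m$. As
$\widehat{\L_m}=\Gamma_m$, Proposition \ref{pdual} gives (b).

\vspace{3mm}
Before proving (c), we check that the two choices in \eqref{eE} give the
same isomorphism $\pi_kE(m)\cong U^m$. Let $f\in E(m)$, and let $\fz(f)$ be
its centralizer over $A^e$. Apply (F) over $A^e$ to $f$ and to the map
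$A\to Y$, whose centralizer is $A$. We obtain a fiber sequence
\begin{equation}\label{efib}
\Omega^k_fE(m)\to\fz(f)^\times\to A^\times.
\end{equation}

Let $\epsilon$ be $\epsilon_l$ or $\epsilon_r$. Restriction of scalars and
composition with $\epsilon$ carry \eqref{efib} to the sequence (F) for the
augmentation $\epsilon f$. The resulting map $\fz(f)\to D(Y_m)$ is an
equivalence, as one sees by applying \eqref{eaug} to the algebras
$C\otimes_AY_m$. It commutes with the maps from $\L_m$ given by the
$\L_m$-linear structure of $Y_m$.

So $\fz(f)$ is the completion of $\L_m$, in a way which does not involve
$\epsilon$. Both isomorphisms $\pi_kE(m)\cong U^m$ are therefore the one
given by \eqref{efib}.

\vspace{3mm}
We prove (c) using the following observation. Let $g:Y_{m+1}\to Y_m$ be a
map which is linear over $\L_m$, where $\L_m$ acts on the source through
$d^i$. Let $A$ act on both sides through an end factor of $\L_{m+1}$ other
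than the $i$-th. Then $g$ induces a ring homomorphism
$$\Gamma_m=D(Y_m)\to D(Y_{m+1})=\Gamma_{m+1}$$
which extends $d^i:\L_m\to\L_{m+1}$. This homomorphism is continuous,
because it takes the finitely generated ideal of the diagonal into the ideal
of the diagonal. So it is the completion of $d^i$. By naturality in (F),
precomposition with $g$ induces $d^i$ on the $k$-th homotopy groups of the
spaces of augmentations.

For $1\leq i\leq m$, apply this to
$g=1^{\otimes(i-1)}\otimes\mu\otimes1^{\otimes(m-i)}$. This settles the
inner cofaces.

For $i=m+1$, use $\epsilon_l$ in \eqref{eE}. The two augmentations
$\epsilon_l\circ\mu$ and $\epsilon_l\circ(1\otimes\epsilon_l)$ of $Y_2$ are
homotopic, because $\Aug(Y_2)$ is connected. Hence, naturally in $f$,
$$\epsilon_l\circ\mu\circ(f\otimes1)\simeq
\epsilon_l\circ(1\otimes\epsilon_l)\circ(f\otimes1)\simeq
(\epsilon_l\circ f)\circ(1\otimes\epsilon_l).$$
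Under \eqref{eE}, the map $f\mapsto\mu\circ(f\otimes1)$ is therefore
precomposition with
$$g=1\otimes\epsilon_l:Y_m\otimes_AY\to Y_m.$$
This map is $\L_m$-linear through $d^{m+1}$, so the observation applies.

The case $i=0$ is the mirror image, using $\epsilon_r$ and
$g=\epsilon_r\otimes1$. This completes the proof of Theorem \ref{t3}, and
with it the proof of Theorem \ref{t1}.
\qed

\section{The vanishing property in characteristic $p$}\label{s6}

In this section we prove Theorem \ref{t2}.

Part (b) is immediate. If $K\supset\Q$, the logarithm identifies $U^\bullet$
with $\ker(\Gamma_\bullet\to A)$. In degrees $\geq2$ this complex has the
same cohomology as $\Gamma_\bullet$. By Grothendieck \cite{gro}, that
cohomology is $H^*_{dR}(A/K)$.

Part (a) follows from Theorem \ref{t1} and the next proposition. Its proof
combines the classical calculation of Amitsur cohomology for inseparable
extensions (cf. \cite{berk}) with a passage to the limit over Frobenius, as
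in \cite{og}.

\begin{proposition}
If $A$ is smooth over a perfect field $K$ of characteristic $p$, then
$H^i(U^\bullet)=0$ for all $i\geq3$.
\end{proposition}

\Proof
Let $X=\mathrm{Spec}\,A$, let $A_r\subset A$ be the subring of $p^r$-th
powers, and put
$$B_r^m=A^{\otimes_{A_r}(m+1)},\qquad
U_r^m=\ker((B_r^m)^\times\to A^\times).$$
The Frobenius powers of the ideal of the diagonal are cofinal with its
ordinary powers. Hence $U^\bullet=\lim_rU_r^\bullet$. The transition maps
are surjective, since they come from surjections of rings with nilpotent
kernel.

The extension $A_r\subset A$ is finite, faithfully flat and radicial. So all
the rings $A_r$ and $B_r^m$ have the same \'etale site as $X$. Over a
strictly henselian local ring of $A_r$, each $B_r^m$ becomes strictly
henselian, and $\mathbb{G}_m$ has no higher flat cohomology on such rings.
By flat descent, the complex of \'etale sheaves defined by
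$(B_r^\bullet)^\times$ is therefore a resolution of the subsheaf
$(\mo^\times)^{p^r}\subset\mo^\times$. It follows that the complex of
sheaves defined by $U_r^\bullet$ is quasi-isomorphic to $\nu_r[-1]$, where
$$\nu_r=\mo^\times/(\mo^\times)^{p^r}.$$

Each term of that complex has a finite filtration with coherent quotients,
and so is acyclic on the affine scheme $X$. We obtain
$$H^i(U_r^\bullet)=H^{i-1}(X_{\text{\'et}},\nu_r),$$
compatibly with the quotient maps $\nu_{r+1}\to\nu_r$.

There is an exact sequence of \'etale sheaves
\cite[Proposition III.4.14]{mil}
$$0\to\nu_1\xrightarrow{\ d\log\ }\Omega^1_{\mathrm{closed}}
\xrightarrow{\ 1-C\ }\Omega^1\to0,$$
where $C$ is the Cartier operator. The last two sheaves are coherent over
$\mo^p$. Hence $H^j(X_{\text{\'et}},\nu_1)=0$ for $j\geq2$. Since $A$ is
reduced, we also have exact sequences
$$0\to\nu_1\xrightarrow{\ p^r\ }\nu_{r+1}\to\nu_r\to0.$$
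These show that $H^j(X_{\text{\'et}},\nu_r)=0$ for all $j\geq2$ and all $r$,
and that the maps
$H^1(X_{\text{\'et}},\nu_{r+1})\to H^1(X_{\text{\'et}},\nu_r)$ are
surjective. For $i\geq3$, both outer terms of the Milnor sequence
$$0\to{\lim_r}^1H^{i-1}(U_r^\bullet)\to H^i(U^\bullet)\to
\lim_rH^i(U_r^\bullet)\to0$$
therefore vanish.
\qed

\end{document}
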